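\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tc}{T_{\rm cons}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\renewcommand\labelenumi{(\roman{enumi})}

\title{The Complete Phase Diagram of the Voter Model\\ on Evolving Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

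\begin{document}

\maketitle

\begin{abstract}
We consider the voter model on a rank one scale-free network of $N$ vertices, each of which resamples its neighbourhood at rate $\kappa$. We determine the expected consensus time up to constant factors, for every $\kappa>0$ and every choice of the network parameters.

The order is $N+N/\kappa$ on subcritical networks and $N+\kappa^{-1}\log N$ on supercritical networks, which proves a conjecture of Fernley. On the critical line there are three regimes of update speed. The order is $N+N/\sqrt{\kappa}+N^{1/3}/\kappa$ when the degree distribution has a finite third moment, and for heavier tails the exponents depend on the tail. The same results hold when edges are resampled independently.

\vspace{1em}

{\footnotesize \noindent \emph{Keywords:} consensus time; coalescing random walks; dynamic graph; critical random graph; power-law degree.

}
\end{abstract}

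\section{Introduction}

In the voter model \cite{clifford,holley}, agents on a graph repeatedly copy the opinions of their neighbours. On a finite graph the basic question is how long they take to agree. A fixed sparse random graph is typically disconnected, so agreement is reached only within components. If the graph also changes in time then agreement becomes global, and its speed depends both on how fast opinions cross a component and on how fast components are rearranged.

Fernley \cite{fernley} studied this competition on the Norros--Reittu graph \cite{nr}, with the vertex dynamics of Jacob and M\"orters \cite{jm}. Fix $\beta>0$ and $\gamma\in[0,1)$. For distinct $v,w\in[N]=\{1,\dots,N\}$ put
\begin{equation}\label{eq_model}
a_v=\sqrt{\beta}\left(\frac{N}{v}\right)^{\gamma},
\qquad
p_{vw}=1-\exp\left(-\frac{a_va_w}{N}\right).
\end{equation}
Let $\cL$ be the law of the graph containing each edge $\{v,w\}$ independently with probability $p_{vw}$. We call the parameters \emph{subcritical}, \emph{critical} or \emph{supercritical} when $\beta+2\gamma$ is respectively less than, equal to or greater than $1$. A giant component exists only in the last case. For $\gamma=0$ this is an Erd\H{o}s--R\'enyi graph, and otherwise the degrees follow a power law with exponent $1+1/\gamma$.

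\begin{definition}[The evolving network]
Let $\kappa>0$. The process $(G_t)_{t\geq0}$ starts from $G_0\sim\cL$. Under \emph{vertex updating}, each vertex independently at rate $\kappa$ resamples all the pairs that contain it, using \eqref{eq_model}. Under \emph{edge updating}, each pair is resampled independently at rate $\kappa$.
\end{definition}

Both processes are stationary and reversible. Vertex updating is the model of \cite{fernley}.

\begin{definition}[The voter model]
For every ordered pair $(v,w)$ of neighbours in $G_t$, the opinion $\eta_t(v)$ is replaced by $\eta_t(w)$ at rate $1$. Unless stated otherwise, the initial opinions are i.i.d.\ $\operatorname{Bernoulli}(u)$ for a fixed $u\in(0,1)$, independently of the graph. The \emph{consensus time} $\Tc$ is the first time at which $\eta_t$ is constant.
\end{definition}

A \emph{walker} crosses each edge at its current position at rate $1$. Different walkers are independent given the graph process. Their rates are symmetric, so the uniform law $\pi$ on $[N]$ is preserved along every trajectory of the graph. Let $T_D$ be the first time that two walkers started from $\pi\otimes\pi$ are on the diagonal $D=\{(v,v):v\in[N]\}$. Let $\xi_t$ be the set of sites occupied by coalescing walkers started from all of $[N]$. The usual duality \cite{liggett} takes the following form.

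\begin{lemma}\label{lem_dual}
For every $t\geq 0$,
\[
2u(1-u)\,\p(T_D>t)\leq \p(\Tc>t)\leq\p(|\xi_t|>1).
\]
The second inequality holds for arbitrary initial opinions.
\end{lemma}

\begin{proof}
Trace the opinions at time $t$ back to time $0$. Their histories are coalescing walkers on the time-reversed graph process, which has the law of the original. If all histories merge then $\eta_t$ is constant. The histories of two independent uniform vertices stay apart with probability $\p(T_D>t)$, and then carry different opinions with probability $2u(1-u)$.
\end{proof}

For comparison, we record what was known.

\begin{theorem}[\cite{fernley}, Theorem 2.1]\label{thm_old}
Consider vertex updating with $1/\kappa=\Theta(N^\alpha)$.
\begin{itemize}
\item If $\beta+2\gamma<1$, then $\E(\Tc)$ is $N$ up to polylogarithmic factors when $\alpha\leq0$, and is $\Theta(N^{1+\alpha})$ when $\alpha>0$.
\item If $\beta+2\gamma>1$, then $\E(\Tc)$ is $N$ up to polylogarithmic factors when $\alpha<1$, and is $\Theta(N^{\alpha}\log N)$ when $\alpha>1$ and $\beta\geq3$.
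\end{itemize}
\end{theorem}

The same paper removes the logarithms for $\alpha<-3$. Its Conjecture 2.2 asserts that the true orders are $N+N/\kappa$ and $N+\kappa^{-1}\log N$ for all $\kappa$. It leaves the critical line open, and it predicts that independent edge dynamics on the same time scale give the same answers. We settle all three questions.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They and the constants in $O$, $\Omega$, $\Theta$ and $\asymp$ depend only on $\beta$, $\gamma$ and $u$. We take $N$ large in terms of $\beta$ and $\gamma$. Nothing in these conventions depends on $\kappa$. All paths are self-avoiding, and the length of a path is its number of edges.

\section{Main results}

Define
\[
\tau=
\begin{cases}
N+\dfrac{N}{\kappa}, & \beta+2\gamma<1,\\[10pt]
N+\dfrac{N}{\sqrt\kappa}+\dfrac{N^{1/3}}{\kappa}, & \beta+2\gamma=1,\ \gamma<\frac13,\\[10pt]
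N+N\sqrt{\dfrac{\log(e+1/\kappa)}{\kappa}}+\dfrac{N^{1/3}\log^{4/3}N}{\kappa}, & \beta+2\gamma=1,\ \gamma=\frac13,\\[10pt]
N+N\kappa^{-\frac{1-\gamma}{3-5\gamma}}+\dfrac{N^{4\gamma-1}}{\kappa}, & \beta+2\gamma=1,\ \gamma>\frac13,\\[10pt]
N+\dfrac{\log N}{\kappa}, & \beta+2\gamma>1.
\end{cases}
\]
Since $\beta>0$, critical parameters always have $\gamma<\frac12$.

\begin{theorem}\label{thm_main}
Let $\beta>0$, $\gamma\in[0,1)$ and $u\in(0,1)$. Under either vertex or edge updating, uniformly over $\kappa>0$,
\[
\E(\Tc)=\Theta(\tau).
\]
Moreover, for arbitrary initial opinions, even all distinct, $\p(\Tc>Cz\tau)\leq 2e^{-z}$ for every $z\geq2$.
\end{theorem}

\begin{proof}
Table \ref{table_proof} lists the ingredients. The lower bounds combine to give $\E(\Tc)=\Omega(\tau)$, using Lemma \ref{lem_scales}(iii) in the critical case. The upper bounds show that the sum in Proposition \ref{prop_hunt} is $O(\tau)$. That proposition and Lemma \ref{lem_dual} give the tail bound, which integrates to $\E(\Tc)=O(\tau)$.
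\end{proof}

\begin{table}[t]
\caption{Where each bound in Theorem \ref{thm_main} is proved}\vspace{0.5em}
\label{table_proof}\centering
\def\arraystretch{1.4}
\begin{tabular}{cccc}
\hline
 & Lower bound $N$ & Lower bound involving $\kappa$ & Upper bound\\ \hline
Subcritical & Corollary \ref{cor_linear} & Proposition \ref{prop_sub_lower} & Corollary \ref{cor_nogiant}\\
Critical & Corollary \ref{cor_linear} & Proposition \ref{prop_crit_lower} & Corollary \ref{cor_nogiant}\\
Supercritical & Corollary \ref{cor_linear} & Proposition \ref{prop_isolated} & Proposition \ref{prop_giant}\\ \hline
\end{tabular}
\end{table}

\subsection{The critical scales}

Write $\nu=\frac1N\sum_va_v^2$. Comparing sums with integrals gives $\frac1N\sum_va_v\leq C$ and, for $\gamma<\frac12$,
\begin{equation}\label{eq_nu}
\frac{\beta}{1-2\gamma}\left(1-N^{2\gamma-1}\right)\leq\nu\leq\frac{\beta}{1-2\gamma}.
\end{equation}

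We treat the three critical cases together. For $L\geq1$ let
\[
\rho(L)=
\begin{cases}
L,&\gamma<\frac13,\\
L/\log(eL),&\gamma=\frac13,\\
L^{1/\gamma-2},&\frac13<\gamma<\frac12.
\end{cases}
\]
This function is increasing, with $\rho(1)=1$, $\rho(L)\leq L$ and $\rho(2L)\leq2\rho(L)$. It also satisfies $\sum_{0\leq i\leq\log_2L}\rho(2^{-i}L)\leq C\rho(L)$. Define $L_N$, $L_\kappa$ and $L_*$ by
\[
\rho(L_N)L_N^2=N,\qquad \rho(L_\kappa)^3L_\kappa=\max(1,1/\kappa),\qquad L_*=\min(L_N,L_\kappa).
\]
Finally, for $L>0$ put
\[
\psi(L)=\frac1N\sum_v a_v^2\min\left(1,\frac{a_v}{L}\right).
\]

\begin{lemma}\label{lem_scales}
Suppose that $\beta+2\gamma=1$.
\begin{enumerate}
\item We have $\psi(L)\asymp1/\rho(L)$ uniformly over $1\leq L\leq L_N$.
\item We have $1-1/\rho(L_N)\leq\nu\leq1$ and $\frac1N\sum_va_v^3\leq CL_N/\rho(L_N)$.
\item We have $\tau\asymp N+N/(\kappa\rho(L_*)^2)$.
\end{enumerate}
\end{lemma}

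\begin{proof}
From $\rho(L)\leq L$ we get $\rho(L_N)\leq N^{1/3}\leq L_N$. If $\gamma>\frac13$ then $L_N=N^\gamma$ and $\rho(L_N)=N^{1-2\gamma}$. So in all cases $L_N\geq N^\gamma\geq\max_va_v$ and $\rho(L_N)\leq N^{1-2\gamma}$.

(i) If $\gamma<\frac13$, then $\psi(L)\leq\frac1{NL}\sum_va_v^3\leq C/L$, and each summand of $\psi$ is at least $c/L$.

If $\gamma\geq\frac13$ and $L\leq N^\gamma$, split the sum at $v_0=NL^{-1/\gamma}\geq1$. The terms $v\leq v_0$ contribute $\Theta(L^{2-1/\gamma})$. The others contribute the order of $L^{-1}N^{3\gamma-1}\sum_{v>v_0}v^{-3\gamma}$. This is $O(L^{2-1/\gamma})$ for $\gamma>\frac13$, and $L^{-1}(3\log L+O(1))$ for $\gamma=\frac13$.

In the remaining case $\gamma=\frac13$ and $N^{1/3}<L\leq L_N\leq N$, we have $\psi(L)\asymp L^{-1}\log N\asymp1/\rho(L)$.

(ii) The first claim follows from \eqref{eq_nu}. The second follows from (i), since $\frac1N\sum_va_v^3=L_N\psi(L_N)$.

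(iii) For $\kappa\geq1$ both sides have order $N$. For $\kappa<1$, solving the defining equations in the cases $\gamma<\frac13$, $\gamma=\frac13$ and $\gamma>\frac13$ gives respectively
\begin{align*}
\rho(L_\kappa)&\asymp\kappa^{-1/4}, &&\big(\kappa\log(e+1/\kappa)\big)^{-1/4}, &&\kappa^{-\frac{1-2\gamma}{3-5\gamma}},\\
\rho(L_N)&\asymp N^{1/3}, &&N^{1/3}\log^{-2/3}N, &&N^{1-2\gamma}.
\end{align*}
Substitute these into $\rho(L_*)^{-2}\asymp\rho(L_\kappa)^{-2}+\rho(L_N)^{-2}$.
\end{proof}

\subsection{Discussion}

The critical orders have the following heuristic explanation, which is not used in the proofs. The component of a typical vertex reaches distance $r=\rho(L)$ with probability about $1/L$, and a walker then needs time about $r^2L$ to travel that far. A path of length $r$ survives for time about $1/(\kappa r)$. These two times agree at $L_\kappa$, while $L_N$ corresponds to the largest components. Two walkers are within distance $r$ with probability about $r/N$, and they get a fresh chance after each period $1/(\kappa r)$. This suggests the time $N/(\kappa r^2)$ with $r=\rho(L_*)$.

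For $\gamma<\frac13$ the transitions are therefore at $\kappa\asymp1$ and $\kappa\asymp N^{-4/3}$. For $\gamma>\frac13$ the second transition moves to $\kappa\asymp N^{5\gamma-3}$. The critical line is the only place where the degree exponent affects the order of the consensus time. We do not identify leading constants, and we keep $\beta$ and $\gamma$ fixed as $N\to\infty$.

The upper bounds in \cite{fernley} go through mixing estimates. Ours use principal Dirichlet eigenvalues, and need no information about mixing on the giant component. The reduction to eigenvalues adapts Oliveira's scheme of allowed killings in dyadic epochs \cite{oliveira}. His meeting time lemma is replaced by an operator norm bound for a chain that includes the graph. We estimate the eigenvalues by combining the method of random paths \cite{lyonsperes} with the Fourier second moment method from dynamical percolation \cite{garbansteif}.

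The non-critical lower bounds are essentially those of \cite{fernley}, and we include short proofs covering both dynamics. Passing to the union of the graphs in a time window is a familiar device for walks on dynamical percolation \cite{pss,gu}. Our critical test function is close to that of Koval, Peres and Trapman \cite{kpt}, which measures distance in the $2$-core of a static graph.

\begin{remark}[Related models]
The static model is studied in \cite{fo,fernleydisc}. For a voter model in which each vertex acts at rate $1$, \cite{kpt} finds consensus time of order $N$ on the largest component of a static critical or supercritical Erd\H{o}s--R\'enyi graph. For random regular graphs rewired at a fixed rate, \cite{avena} proves a Fisher--Wright limit. The conductance bounds of \cite{temporal} concern dynamic graphs whose degrees do not change. A square root of the refresh rate also appears, up to a logarithm, in the upper bound of \cite{gu} on the diffusivity of a walk on critical dynamical percolation in high dimensions.
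\end{remark}

\section{Lower bounds}

The two walkers and the graph form a stationary process. Hence if $\p(T_D\leq s)\leq\varepsilon\leq\frac14$, a union bound over consecutive windows of length $s$ gives $\p(T_D\leq s/(4\varepsilon))\leq\frac12$. By Lemma \ref{lem_dual},
\begin{equation}\label{eq_blocks}
\p(T_D\leq s)\leq\varepsilon\leq\tfrac14\quad\Longrightarrow\quad\E(\Tc)\geq cs/\varepsilon.
\end{equation}

To control one window we use a time-dependent form of the Dirichlet principle. For a graph $g$ and $h:[N]^2\to\mathbb{R}$, let
\[
\cD_g(h)=\frac1{N^2}\sum_{x\in[N]}\sum_{\{v,w\}\in g}\Big[\big(h(x,v)-h(x,w)\big)^2+\big(h(v,x)-h(w,x)\big)^2\Big].
\]

\begin{lemma}\label{lem_energy}
Fix a trajectory $(g_t)_{t\leq s}$ of the graph and a function $h:[N]^2\to[0,1]$ equal to $1$ on $D$. Then for walkers on this trajectory,
\[
\p(T_D\leq s)\leq\frac2{N^2}\sum_{x,y}h(x,y)+\int_0^s\cD_{g_t}(h)\,{\rm d}t.
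\]
\end{lemma}

\begin{proof}
Work in $L^2(\pi\otimes\pi)$. The two-walker generator $\Delta_t$ is symmetric, with Dirichlet form $\cD_{g_t}$. Let $\phi_t$ be the density of the positions at time $t$ on the event $\{T_D>t\}$. It vanishes on $D$ and satisfies $\partial_t\phi_t=\Delta_t\phi_t$ off $D$. The function $F_t=\phi_t-2+2h$ also vanishes on $D$, so
\[
\frac{\rm d}{{\rm d}t}\|F_t\|^2=2\langle F_t,\Delta_t\phi_t\rangle=2\cD_{g_t}(h)-2\cD_{g_t}(\phi_t+h)\leq2\cD_{g_t}(h).
\]
Since $|F_0|\leq1$, we get $\|F_s\|^2\leq1+2\int_0^s\cD_{g_t}(h)\,{\rm d}t$. On the other hand, pointwise,
\[
F_s^2\geq-2F_s-1=1+2(1-\phi_s)-4h.
\]
The average of $1-\phi_s$ is $\p(T_D\leq s)$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor_linear}
For all parameters, $\E(\Tc)=\Omega(N)$.
\end{corollary}

\begin{proof}
Take $h=\one_D$, for which $\cD_g(h)=4|E(g)|/N^2$. The expected number of edges is $O(N)$, so $\p(T_D\leq1)\leq C/N$. Apply \eqref{eq_blocks}.
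\end{proof}

The remaining lower bounds use one static graph that contains all the graphs in a window. Given $s>0$, let $n_v\sim\operatorname{Pois}(\kappa s)$ be the number of updates of $v$ in $[0,s]$, and put $b_v=(1+n_v)a_v$. Under edge updating put $b_v=\sqrt{1+\kappa s}\,a_v$ instead. In both cases the $b_v$ are independent and $b_v\geq a_v$.

\begin{lemma}\label{lem_union}
There is a coupling with a graph $H$ such that $G_t\subset H$ for all $t\leq s$ and, given $b$, the edges of $H$ are independent with probabilities $1-\exp(-b_vb_w/N)$.
\end{lemma}

\begin{proof}
Under vertex updating, condition on the update counts. The pair $\{v,w\}$ is sampled $1+n_v+n_w\leq(1+n_v)(1+n_w)$ times, independently of all other pairs. Under edge updating the pairs are independent, and by Jensen's inequality $\{v,w\}$ is never present with probability at least $\exp(-(1+\kappa s)a_va_w/N)$. In either case, obtain $H$ from $\bigcup_{t\leq s}G_t$ by adding independent edges.
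\end{proof}

\begin{proposition}\label{prop_isolated}
For all parameters, $\E(\Tc)=\Omega(\kappa^{-1}\log N)$.
\end{proposition}

\begin{proof}
Take $\kappa s=\varepsilon\log N$ for a small constant $\varepsilon$. Let $V$ be the set of vertices $v>N/2$, restricted under vertex updating to those with $n_v=0$. By the inequalities of Chebyshev and Markov, with probability at least $\frac12$ we have $|V|\geq\frac14N^{1-\varepsilon}$ and, for all $v,w\in V$,
\[
\frac{b_v}{N}\sum_xb_x\leq C(1+\kappa s),\qquad b_vb_w\leq C(1+\kappa s).
\]
Here $C$ does not depend on $\varepsilon$. Condition on such a $b$, and let $I$ count the vertices of $V$ that are isolated in $H$. Then $\E(I)\geq\frac14N^{1-\varepsilon}e^{-C(1+\varepsilon\log N)}\to\infty$ if $\varepsilon$ is small.

The probability that $v$ and $w$ are both isolated is the product of their individual probabilities times $e^{b_vb_w/N}=1+o(1)$. So $\Var(I)=o(\E(I)^2)$, and $I\geq2$ with probability $1-o(1)$. Two isolated vertices keep their initial opinions until time $s$, and these differ with probability $2u(1-u)$.
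\end{proof}

For the rest of this section $\kappa s\leq1$. Put $m_j=\frac1N\sum_v\E(b_v^j)$. Then
\begin{equation}\label{eq_moments}
m_1\leq C,\qquad m_2\leq(1+4\kappa s)\nu,\qquad m_3\leq \frac CN\sum_va_v^3.
\end{equation}
Because the weights are independent, the expected number of labelled copies in $H$ of a fixed graph $F$ is at most
\begin{equation}\label{eq_copies}
N^{|V(F)|-|E(F)|}\prod_{x\in V(F)}m_{\deg(x)}.
\end{equation}
In particular, the expected number of oriented paths of length $\ell\geq1$ is at most $Nm_1^2m_2^{\ell-1}$.

\begin{proposition}\label{prop_sub_lower}
If $\beta+2\gamma<1$, then $\E(\Tc)=\Omega(N/\kappa)$.
\end{proposition}

\begin{proof}
By \eqref{eq_nu} and \eqref{eq_moments}, we can take $\kappa s$ to be a positive constant with $m_2\leq1-c$. Walkers that meet by time $s$ must start in the same component of $H$. Counting paths bounds the probability of this by $C/N$. Apply \eqref{eq_blocks}.
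\end{proof}

At criticality we need to know how often long paths occur. Let $A_\ell(v)$ be the event that $H$ contains a path of length $\ell$ starting at $v$.

\begin{lemma}\label{lem_arm}
Suppose that $\beta+2\gamma=1$. There is a constant $K\geq1$ such that if $1\leq L\leq L_N$, $r=\lceil K\rho(L)\rceil$ and $s=1/(\kappa r)$, then $\p(A_r(v)\mid b_v)\leq b_v/L$ for every $v$.
\end{lemma}

\begin{proof}
The sequence $Q_\ell=\frac1N\sum_v\E(b_v\one_{A_\ell(v)})$ is non-increasing, with $Q_0=m_1$. The event $A_{\ell+1}(v)$ occurs exactly when $v$ is adjacent to a vertex that starts a path of length $\ell$ in $H-v$. The total $b$-weight of such starting vertices is independent of $b_v$ and has mean at most $NQ_\ell$. By Jensen's inequality,
\begin{equation}\label{eq_arm}
\p(A_{\ell+1}(v)\mid b_v)\leq1-e^{-b_vQ_\ell}.
\end{equation}
Using $1-e^{-x}\leq x-\frac13x\min(1,x)$ and $b_v\geq a_v$, we deduce
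\[
Q_{\ell+1}\leq Q_\ell\left(m_2-\tfrac13\psi(1/Q_\ell)\right).
\]

By Lemma \ref{lem_scales}(i), for large $K$ we have $m_2-1\leq4/r\leq\psi(L)/6$. Since $\psi$ is non-increasing, whenever $Q_\ell>1/L'$ with $1\leq L'\leq L$ we have
\[
Q_{\ell+1}\leq Q_\ell\left(1-\tfrac16\psi(L')\right)\leq Q_\ell\left(1-\frac{c}{\rho(L')}\right).
\]
Consider the levels $L'=2^{-i}L\geq1$. The sequence falls below $1/L'$ for the level $L'\in[1,2)$ in $O(1)$ steps. For each further level it falls from $2/L'$ to $1/L'$ in $O(\rho(L'))$ steps. The total number of steps is at most $C\rho(L)$, with $C$ independent of $K$. Thus $Q_{r-1}\leq1/L$ for large $K$, and \eqref{eq_arm} finishes the proof.
\end{proof}

\begin{proposition}\label{prop_crit_lower}
If $\beta+2\gamma=1$, then $\E(\Tc)=\Omega\big(N/(\kappa\rho(L_*)^2)\big)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor_linear} we may assume $\kappa<1$. Take $L=L_*$, and take $r$ and $s$ from Lemma \ref{lem_arm}. Then $r=O(N^{1/3})$ and $m_2^{\ell}\leq C$ for $\ell\leq4r$. By \eqref{eq_blocks} it suffices to prove
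\begin{equation}\label{eq_window}
\p(T_D\leq s)\leq Cr/N.
\end{equation}
Write $d$ for the distance in $H$. Counting paths shows that two independent uniform vertices are at distance at most $3r$ with probability at most $Cr/N$.

\medskip
\emph{Case 1: $L=L_N$.} The walkers must start in the same component of $H$, so it remains to bound $\p(2r<d(x,y)<\infty)$. On this event, the balls $S'$ and $S$ about $x$ of radii $r-1$ and $r$ are different, and $y$ starts a path of length $r$ in $H-S$.

Fix sets $S'\subsetneq S$ with $y\notin S$. Let $E$ be the event that these are the two balls, and let $E'$ be the event that $y$ starts a path of length $r$ in $H-S$. The event $E$ consists of a condition on the edges within $S$ together with the absence of edges from $S'$ to $[N]\setminus S$. So $E$ and $E'$ are independent given $b$.

As a function of $(b_v)_{v\notin S}$, the probability $\p(E\mid b)$ is non-increasing. The probability $\p(E'\mid b)$ is non-decreasing in these weights and does not depend on the others. Harris's inequality gives $\p(E\cap E')\leq\p(E)\p(A_r(y))$. Summing over $S'\subsetneq S$ and using Lemma \ref{lem_arm},
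\[
\p(2r<d(x,y)<\infty)\leq\p(A_r(x))\,\p(A_r(y))\leq\frac{\E(b_x)\E(b_y)}{L_N^2}.
\]
The average over $x$ and $y$ is $m_1^2/L_N^2\leq Cr/N$, which proves \eqref{eq_window}.

\medskip
\emph{Case 2: $L=L_\kappa$.} Call an edge $\{v,w\}$ of $H$ \emph{deep} if $v$ starts a path of length $r$ in $H-w$ and $w$ starts a path of length $r$ in $H-v$. Let $\tilde d(x,y)$ be the least number of deep edges on a path from $x$ to $y$ in $H$, or $\infty$ if there is no path. Set
\[
h(x,y)=\left(1-\tilde d(x,y)/r\right)^+.
\]
This function is symmetric and equals $1$ on $D$. On any path, all edges except possibly the first $r$ and the last $r$ are deep. So $h(x,y)>0$ implies $d(x,y)<3r$, and $h$ has expected average at most $Cr/N$.

Moving one argument across an edge of $H$ changes $h$ by at most $1/r$, and changes nothing unless the edge is deep. Hence $\cD_H(h)\leq2\mathcal N/(Nr)^2$, where $\mathcal N$ counts the pairs $(x,e)$ such that $e$ is deep and has an endpoint at distance less than $3r$ from $x$.

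For such a pair, follow a shortest path from $x$ to a nearest endpoint of $e$, and then cross $e$. This gives a path $x=v_0,\dots,v_\ell$ with $1\leq\ell\leq3r$. As $e$ is deep, $v_\ell$ starts a further path of length $r$ that avoids $v_{\ell-1}$. There are two possibilities.
\begin{itemize}
\item The further path avoids $v_0,\dots,v_{\ell-1}$. Given the weights and edges of the first path, such a continuation exists with probability at most $b_{v_\ell}/L$. The expected number of these pairs is at most $\sum_{\ell\leq3r}Nm_1m_2^\ell/L\leq CNr/L$.
\item The further path hits some $v_i$ with $i\leq\ell-2$. Stopping it at the first hit gives a cycle with a possibly empty tail, and there are at most $9r^3$ choices for $\ell$, $i$ and the stopped length. Each shape has equally many vertices and edges, has at most $4r$ vertices, and has all degrees $2$ apart from at most one $1$ and one $3$. By \eqref{eq_moments}, \eqref{eq_copies} and Lemma \ref{lem_scales}(ii), the expected number of these pairs is at most $Cr^3L_N/\rho(L_N)$. This is also at most $CNr/L$, because $r^2L\leq C\rho(L_N)^2L_N=CN\rho(L_N)/L_N$.
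\end{itemize}
Thus $\E(\cD_H(h))\leq C/(NrL)$. Apply Lemma \ref{lem_energy} conditionally on the graph process and $H$, noting that $\cD_{G_t}\leq\cD_H$ for $t\leq s$. We obtain
\[
\p(T_D\leq s)\leq\frac{Cr}N+\frac{Cs}{NrL}=\frac{Cr}N\left(1+\frac1{\kappa r^3L}\right).
\]
Since $\kappa r^3L\geq1$, this proves \eqref{eq_window}.
\end{proof}

\section{Upper bounds}

Consider the graph together with $k+1$ non-coalescing walkers. We write the state as $(g,x_0,\dots,x_k)$, and call $x_0$ the \emph{prey} and $x_1,\dots,x_k$ the \emph{hunters}. This chain is reversible for $\cL\otimes\pi^{\otimes(k+1)}$, and norms, means and variances of functions refer to this measure. We write $\bar f$, $\Var_\cL$ and $\Cov_\cL$ for the mean, variance and covariance over $g$ alone.

The Dirichlet form is $\cE=\cE_G+\sum_{i=0}^k\cE_i$. The walker terms are
\[
\cE_i(f)=\frac1N\,\E\sum_{e\in g}(\nabla_{i,e}f)^2,
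\]
where $\nabla_{i,\{v,w\}}f$ is the difference between the values of $f$ at $x_i=v$ and at $x_i=w$.

For the graph term, let $\omega_e$ indicate that $e\in g$, in which case we call $e$ \emph{open}. The functions
\[
\chi_S=\prod_{e\in S}\frac{\omega_e-p_e}{\sqrt{p_e(1-p_e)}},
\]
indexed by sets $S$ of pairs, form an orthonormal basis of $L^2(\cL)$. Resampling any pair in $S$ makes the conditional mean of $\chi_S$ zero. So $\chi_S$ is an eigenfunction of the graph generator with eigenvalue $-\mu_S$. Under vertex updating $\mu_S$ is $\kappa$ times the number of vertices covered by $S$, and under edge updating $\mu_S=\kappa|S|$. Writing $\hat f(S)$ for the coefficients of $f$ in this basis,
\begin{equation}\label{eq_graph_gap}
\cE_G(f)=\E\sum_S\mu_S\hat f(S)^2\geq\kappa\,\E(\Var_\cL f).
\end{equation}
In both models, $\mu_S\geq\kappa(1+|S|)/2$ whenever $S$ is a non-empty subset of a path.

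\begin{definition}
Let $D_k=\{x_0\in\{x_1,\dots,x_k\}\}$. The \emph{hunting time} $t_k$ is the least constant such that $\|f\|^2\leq t_k\,\cE(f)$ for all $f$ that vanish on $D_k$.
\end{definition}

Thus $1/t_k$ is the principal eigenvalue of the chain killed on $D_k$. Freezing the last hunter and averaging over its position shows that $t_{k+1}\leq t_k$.

\begin{proposition}\label{prop_hunt}
Let $J=\lceil\log_2N\rceil$, $z\geq2$ and $t=z\sum_{j=0}^Jt_{2^j}$. Then $\p(|\xi_t|>1)\leq2e^{-z}$.
\end{proposition}

\begin{proof}
Start a walker $Y_v$ at each vertex $v$, and start walkers $X_1,\dots,X_{2^J}$ at independent uniform vertices. Divide $[0,t]$ into epochs numbered $J,J-1,\dots,0$ in order of time, with epoch $j$ of length $zt_{2^j}$. During epoch $j$ the hunters are $X_1,\dots,X_{2^j}$. Every other walker is prey, and is killed when it shares a site with a hunter. The set of hunters only shrinks, so current hunters are always alive.

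We first construct $\xi$ so that each of its particles is carried by a living walker. Initially $Y_v$ carries the particle at $v$. When a particle is carried onto another, they merge and keep the carrier of the resident. When a carrier is killed, its particle passes to the hunter of lowest index at that site. The choice of carriers depends only on the past, and distinct particles have distinct carriers. So the particles are coalescing walkers, and $|\xi_t|$ is at most the number of survivors.

Let $P_j$ be the transition operator, over time $zt_{2^j}$, of the chain with $2^j$ hunters killed on $D_{2^j}$. Its $L^2$ norm is at most $e^{-z}$. Put $f_{-1}=1$ and $f_j=P_jf_{j-1}$. Here $f_{j-1}$ is extended to the larger state space by ignoring the extra hunters, which preserves its norm. By the Markov property, $f_j$ is the probability that a prey survives epochs $j,\dots,0$, given the state at the start of epoch $j$. From stationarity this probability is
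\[
\E(f_j)\leq\|f_j\|\leq e^{-z(j+1)}.
\]

For $0\leq j<J$, the $2^j$ walkers $X_i$ with $2^j<i\leq2^{j+1}$ become prey at the start of epoch $j$, when they are jointly stationary with the graph and the hunters. Summing over starting vertices, the expected number of surviving $Y_v$ is $N\E(f_J)$. So the expected number of survivors other than $X_1$ is at most
\[
\sum_{j=0}^J2^je^{-z(j+1)}\leq\frac{e^{-z}}{1-2e^{-z}}\leq2e^{-z}.\qedhere
\]
\end{proof}

We bound $t_k$ by moving hunters to the prey along open paths. This requires counting pairs of paths, for which both subsections use the following decomposition.

Let $\Gamma$ and $\Gamma'$ be paths with the same first vertex, and cut $\Gamma'$ at each visit to a vertex of $\Gamma$. Each piece is an edge of $\Gamma$, or a \emph{bridge}, which is any other piece with both ends on $\Gamma$, or a final \emph{tail} that never returns to $\Gamma$. Outside its bridges and tail, $\Gamma'$ runs along $\Gamma$. Therefore, given $\Gamma$, the path $\Gamma'$ is determined by its ordered list of oriented bridges together with its \emph{ending}. The ending is its tail if it has one, and its last vertex otherwise.

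Call the product of $p_e$ over a bridge or tail its \emph{mass}, and give mass $1$ to an ending that is a vertex. Then
\[
q(\Gamma'):=\p(\Gamma'\text{ open}\mid\Gamma\text{ open})
\]
is the product of the masses of the bridges and the ending. Since $p_{vw}\leq a_va_w/N$, the bridges of length $n$ from $v$ to $w$, and the tails of length $n$ from $v$, have total mass at most
\begin{equation}\label{eq_mass}
\frac{a_va_w}{N}\nu^{n-1}\qquad\text{and}\qquad Ca_v\nu^{n-1}
\end{equation}
respectively. We write $\sigma(\Gamma')$ for the number of edges that $\Gamma'$ shares with $\Gamma$.

\subsection{Without giant component}

In this subsection $\beta+2\gamma\leq1$, so that $\nu\leq1$ and $a_v\leq2$ for $v>N/2$. We start with a crude Poincar\'e inequality, which will only be used for $k=O(\log N)$.

\begin{lemma}\label{lem_poincare}
For every $k\geq1$ and every $f$, we have $\Var(f)\leq Ck(1+1/\kappa)\,\cE(f)$.
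\end{lemma}

\begin{proof}
Fix all walkers except the $i$th, and write $f_v$ for $f$ with $x_i=v$. For $e=\{v,w\}$ and $F=f_v-f_w$ we have
\[
\E_\cL(\omega_eF)=p_e\bar F+\sqrt{p_e(1-p_e)}\,\hat F(\{e\}).
\]
By the Cauchy--Schwarz inequality the left side has square at most $p_e\E_\cL(\omega_eF^2)$. Hence
\[
p_e(\bar f_v-\bar f_w)^2\leq3\E_\cL(\omega_eF^2)+3\hat f_v(\{e\})^2+3\hat f_w(\{e\})^2.
\]
Sum over $e$, divide by $N$, and use $p_e\geq c/N$ and Bessel's inequality. After averaging over the other walkers this gives
\[
\E(\Var_{x_i}\bar f)\leq C\cE_i(f)+C\,\E(\Var_\cL f).
\]
The Efron--Stein inequality bounds $\Var(\bar f)$ by the sum of the left sides over $i$. Conclude from $\Var(f)=\Var(\bar f)+\E(\Var_\cL f)$ and \eqref{eq_graph_gap}.
\end{proof}

\begin{definition}\label{def_admissible}
Let $r\geq1$ be an integer and let $\Lambda\geq r$ satisfy $4r\Lambda^2\leq N$. An oriented path $\Gamma=(v_0,\dots,v_\ell)$ in the complete graph is \emph{admissible} if $r\leq\ell<2r$, both $v_0$ and $v_\ell$ exceed $N/2$, and
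\[
B(\Gamma):=\sum_{i=0}^\ell\frac{a_{v_i}}{\sqrt{1+\min(i,\ell-i)}}\leq\frac{\Lambda}{\sqrt r}.
\]
Let $M$ be the expected number of open admissible paths.
\end{definition}

Since $1+\min(i,\ell-i)\leq r$, an admissible path has total weight
\[
A(\Gamma):=\sum_ia_{v_i}\leq\Lambda.
\]
In particular, each of its edges has $p_e\leq\Lambda^2/N\leq\frac12$.

\begin{lemma}\label{lem_overlap}
Fix an admissible $\Gamma$. Let $\sum^{(1)}$ run over the admissible $\Gamma'$ with the same first vertex as $\Gamma$, and let $\sum^{(2)}$ run over those with the same first and last vertices. Then
\[
\sum\nolimits^{(1)}q\leq Cr\Lambda,\qquad
\sum\nolimits^{(1)}\frac{q}{1+\sigma}\leq C\sqrt r\,\Lambda,\qquad
\sum\nolimits^{(2)}\frac{q}{1+\sigma}\leq\frac2r.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_mass}, the bridges of length less than $2r$ have total mass at most $2rA(\Gamma)^2/N\leq\frac12$. The possible endings have total mass at most $2r+CrA(\Gamma)\leq Cr\Lambda$. So the paths with $j$ bridges contribute at most $2^{-j}Cr\Lambda$ to the first sum.

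In the second sum, at most $r$ paths use only edges of $\Gamma$. Each has $\sigma\geq r$, so together they contribute at most $1$. Any other $\Gamma'$ first leaves $\Gamma$ at some $v_i$, and then $1/(1+\sigma)\leq(1+i)^{-1/2}$. When we sum over $i$, one factor $A(\Gamma)\leq\Lambda$ in the previous count is therefore replaced by $B(\Gamma)\leq\Lambda/\sqrt r$. This gains a factor $r^{-1/2}$.

In the third sum there is no ending to choose, and $\Gamma'=\Gamma$ contributes at most $1/r$. Suppose that $\Gamma'$ has $j\geq1$ bridges, the first starting at $v_i$ and the last ending at $v_{i'}$. Then $\sigma\geq i$ and $\sigma\geq\ell-i'$, so
\[
1+\sigma\geq\sqrt{(1+i)(1+\ell-i')}.
\]
These paths contribute at most $(2r/N)^jB(\Gamma)^2A(\Gamma)^{2j-2}\leq2^{-j}/r$. Sum over $j$.
\end{proof}

\begin{proposition}\label{prop_paths}
Suppose that $M\geq c_0Nr$. Then for every $k\geq1$, with $C$ also depending on $c_0$,
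\[
t_k\leq C\left[\frac Nk\left(r\Lambda+\frac1{\kappa r^2}\right)+\frac{\Lambda}{\kappa\sqrt r}+k\left(1+\frac1\kappa\right)\right].
\]
\end{proposition}

\begin{proof}
Let $f$ vanish on $D_k$. By Lemma \ref{lem_poincare} it suffices to bound $(\E f)^2$. Let $Z_{yx}(g)$ count the open admissible paths from $y$ to $x$, and put
\[
W=\frac1k\sum_{i=1}^kZ_{x_0x_i},\qquad\zeta=\E(W)=\frac M{N^2}\geq\frac{c_0r}N.
\]
We estimate the three terms on the right of the identity
\begin{equation}\label{eq_three}
\zeta\,\E(f)=\E(Wf)-\E\big(\Cov_\cL(W,f)\big)-\Cov(\bar W,\bar f).
\end{equation}

\emph{The first term.} Let $\theta(e)$ count the open admissible paths that start at $x_0$ and contain $e$. As $f$ vanishes when $x_i=x_0$, telescoping along each path gives
\[
\frac1N\sum_{x_i}Z_{x_0x_i}|f|\leq\frac1N\sum_{e\in g}\theta(e)|\nabla_{i,e}f|.
\]
By Lemma \ref{lem_overlap} and $\sigma\leq2r$,
\[
\frac1N\,\E\sum_e\theta(e)^2=\frac1{N^2}\sum_\Gamma\p(\Gamma\text{ open})\sum\nolimits^{(1)}\sigma q\leq C\zeta r^2\Lambda.
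\]
Applying the Cauchy--Schwarz inequality twice,
\[
\E(Wf)^2\leq C\zeta r^2\Lambda\left(\frac1k\sum_{i=1}^k\sqrt{\cE_i(f)}\right)^2\leq C\zeta^2\,\frac{Nr\Lambda}k\,\cE(f).
\]

\emph{The second term.} For functions of $g$ define
\[
[F,F']=\sum_{S\neq\emptyset}\frac{\hat F(S)\hat F'(S)}{\mu_S}.
\]
By Cauchy--Schwarz, the square of the second term is at most $\E([W,W])\,\cE_G(f)$.

The indicator $\one_\Gamma$ that $\Gamma$ is open has coefficient $\prod_{e\in S}\sqrt{p_e(1-p_e)}\prod_{e\in\Gamma\setminus S}p_e$ at each $S\subset\Gamma$, and zero at other $S$. Consequently
\[
[\one_\Gamma,\one_{\Gamma'}]=\p(\Gamma\text{ and }\Gamma'\text{ open})\;\E\big(\mu_{\mathsf S}^{-1};\,\mathsf S\neq\emptyset\big),
\]
where the random set $\mathsf S$ contains each shared edge $e$ independently with probability $1-p_e\geq\frac12$. We have $\mu_{\mathsf S}\geq\kappa(1+|\mathsf S|)/2$ for $\mathsf S\neq\emptyset$. Also, the mean of $1/(1+\operatorname{Bin}(\sigma,\frac12))$ is at most $2/(1+\sigma)$. Therefore
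\[
[\one_\Gamma,\one_{\Gamma'}]\leq\frac4\kappa\,\p(\Gamma\text{ open})\,\frac{q(\Gamma')}{1+\sigma(\Gamma')}.
\]
Expand $[W,W]$ over pairs of hunters. The terms with equal hunters involve $\sum^{(2)}$, and the terms with distinct hunters involve $\sum^{(1)}$. By Lemma \ref{lem_overlap},
\[
\E([W,W])\leq\frac1k\cdot\frac M{N^2}\cdot\frac8{\kappa r}+\frac M{N^3}\cdot\frac{C\sqrt r\,\Lambda}\kappa
\leq C\zeta^2\left(\frac N{k\kappa r^2}+\frac\Lambda{\kappa\sqrt r}\right).
\]

\emph{The third term.} Admissible paths have $r$ possible lengths and end weights at most $2$. Since $\nu\leq1$, we get $0\leq\bar W\leq4r/N\leq C\zeta$. So the square of the third term is at most $C\zeta^2\Var(f)$, which Lemma \ref{lem_poincare} controls.

Squaring \eqref{eq_three} and dividing by $\zeta^2$ completes the proof.
\end{proof}

It remains to find enough admissible paths at the critical scale.

\begin{lemma}\label{lem_first_moment}
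If $\beta+2\gamma=1$, then there are $r\asymp\rho(L_*)$ and $\Lambda\asymp L_*$, as in Definition \ref{def_admissible}, for which $M\geq cNr$.
\end{lemma}

\begin{proof}
Put $L=\max(2,\varepsilon L_*)$, $r=\lceil\rho(L)\rceil$ and $\Lambda=KL$. We will choose first $K\geq2$ large and then $\varepsilon$ small, and the constants in the estimates below depend on neither. We have $r\leq2L\leq\Lambda$ and $rL^2\leq\max(16,2\varepsilon^2N)$. So $rL^2/N$ can be made as small as we wish, and in particular $4r\Lambda^2\leq N$.

The set $U=\{v:a_v\leq L\}$ contains every $v>N/2$. Let $\nu_U=\frac1N\sum_{v\in U}a_v^2\leq1$. Then $\nu_U\geq\beta/2$, and by Lemma \ref{lem_scales} also $\nu_U\geq\nu-\psi(L)\geq1-C/r$. Together these give $\nu_U^{2r}\geq c$. Moreover,
\[
\frac1N\sum_{v\in U}a_v^3\leq L\psi(L)\leq\frac{CL}r,\qquad\frac1N\sum_{v\in U}a_v^4\leq\frac{CL^2}r.
\]

Fix $r\leq\ell<2r$ and sample $v_0,\dots,v_\ell$ independently. The two ends are uniform on $\{v>N/2\}$, and each interior vertex equals $v\in U$ with probability $a_v^2/(N\nu_U)$.

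Every $a_{v_i}$ has mean at most $CL/r$, so $B$ has mean at most $CL/\sqrt r$. For large $K$, Markov's inequality gives $B\leq\Lambda/\sqrt r$ with probability at least $\frac34$. Two given entries coincide with probability at most $CL^2/(rN)$. So for small $\varepsilon$ all entries are distinct with probability at least $\frac34$. The sequence is thus an admissible path with probability at least $\frac12$.

For $v,w\in U$ we have $p_{vw}\geq(1-L^2/N)a_va_w/N$, and $(1-L^2/N)^{2r}\geq\frac12$. A path in $U$ of length $\ell$ is therefore open with probability at least $\frac\beta2N^{-\ell}\prod_{i=1}^{\ell-1}a_{v_i}^2$. The admissible paths of length $\ell$ contribute to $M$ at least
\[
\frac\beta2N^{-\ell}\cdot\left(\frac N2\right)^2(N\nu_U)^{\ell-1}\cdot\frac12\geq cN.
\]
Sum over the $r$ values of $\ell$.
\end{proof}

\begin{corollary}\label{cor_nogiant}
If $\beta+2\gamma\leq1$, then $\sum_{j=0}^Jt_{2^j}=O(\tau)$.
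\end{corollary}

\begin{proof}
In the subcritical case take $r=1$ and $\Lambda=4$. Every edge between vertices $v,w>N/2$ is then admissible, so $M\geq cN$. In the critical case take $r$ and $\Lambda$ from Lemma \ref{lem_first_moment}.

Let $k_0$ be the least power of $2$ that is at least $\log N$. By monotonicity of $t_k$, we may bound $t_{2^j}$ by applying Proposition \ref{prop_paths} with $k=\min(2^j,k_0)$. The reciprocals of these values of $k$ have bounded sum over $j\leq J$, so
\[
\sum_{j=0}^Jt_{2^j}\leq CN\left(r\Lambda+\frac1{\kappa r^2}\right)+\frac{C\Lambda\log N}{\kappa\sqrt r}+C\left(1+\frac1\kappa\right)\log^2N.
\]
From $r\leq\Lambda$ and $r\Lambda^2\leq N$ we get $r\leq N^{1/3}$ and $\Lambda r^{3/2}\leq N^{5/6}$. The first term therefore absorbs the other two.

In the subcritical case that term is $O(N+N/\kappa)$. In the critical case, $L_*\leq L_\kappa$ gives
\[
r\Lambda\leq C\rho(L_*)L_*\leq\frac{C\max(1,1/\kappa)}{\rho(L_*)^2},
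\]
and we conclude by Lemma \ref{lem_scales}(iii).
\end{proof}

\subsection{With giant component}

Now let $\beta+2\gamma>1$. The only fact we need about the static graph is that any two vertices are at bounded effective resistance with probability bounded below.

\begin{lemma}\label{lem_resistance}
There are constants $K$ and $c$ such that, for all $x,y\in[N]$, the following event $R_{xy}$ has $\cL(R_{xy})\geq c$: every $F:[N]\to\mathbb{R}$ satisfies
\[
\big(F(x)-F(y)\big)^2\leq K\sum_{\{v,w\}\in g}\big(F(v)-F(w)\big)^2.
\]
\end{lemma}

\begin{proof}
Assume $x\neq y$. Since $\int_0^1\beta t^{-2\gamma}\,{\rm d}t\in(1,\infty]$, we can fix $L$ large and $\varepsilon$ small so that the weights $\tilde a_v=(1-\varepsilon)\min(a_v,L)$ satisfy
\[
\tilde\nu:=\frac1N\sum_v\tilde a_v^2\geq\nu_0>1
\]
for a constant $\nu_0$ and all large $N$. These weights lie in $[c,L]$, and $\tilde a_v\tilde a_w/N\leq p_{vw}$ for large $N$. The event $R_{xy}$ is increasing, so we may work in the graph with edge probabilities $\tilde a_v\tilde a_w/N$. There \eqref{eq_mass} holds with $\tilde a$ and $\tilde\nu$.

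Let $\ell=\lceil2\log N/\log\nu_0\rceil$, and let $Z$ count the open paths of length $\ell$ from $y$ to $x$. Sequences with a repeated vertex carry a proportion $O(\ell^2/N)$ of the total weight, so
\[
m:=\E(Z)=(1-o(1))\frac{\tilde a_x\tilde a_y\tilde\nu^{\ell-1}}N\asymp\frac{\tilde\nu^\ell}N\geq N.
\]
Let $\Sigma$ be the sum of $1+\sigma$ over ordered pairs $(\Gamma,\Gamma')$ of these open paths. For fixed $\Gamma$ we bound $\sum_{\Gamma'}(1+\sigma)q$ according to the number of bridges.
\begin{itemize}
\item With no bridge, $\Gamma'=\Gamma$ and the contribution is $1+\ell=o(m)$.
\item With one bridge, $\Gamma'$ shares an initial and a final segment with $\Gamma$. Given $\sigma$, there are at most $1+\sigma$ choices for these segments, and the bridge has length $\ell-\sigma$. The contribution is at most $\sum_{\sigma\geq0}(1+\sigma)^2L^2\tilde\nu^{\ell-\sigma-1}/N\leq Cm$.
\item With $j\geq2$ bridges, each has at most $(1+\ell)^3$ choices of ends and length, and their total length is at most $\ell$. The contribution is at most $(1+\ell)\tilde\nu^\ell\sum_{j\geq2}\big((1+\ell)^3L^2/N\big)^j=o(m)$.
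\end{itemize}
Hence $\E(Z^2)\leq\E(\Sigma)\leq C_1m^2$ for a constant $C_1$. The Paley--Zygmund inequality gives $\p(Z\geq m/2)\geq1/(4C_1)$, and Markov's inequality gives $\p(\Sigma>8C_1^2m^2)\leq1/(8C_1)$. So with probability at least $1/(8C_1)$ we have $Z>0$ and $\Sigma/Z^2\leq32C_1^2$.

On this event, let $\theta(e)$ be the number of the $Z$ paths that contain $e$, so that $\sum_e\theta(e)^2\leq\Sigma$. Telescoping along every path gives
\[
Z\,|F(x)-F(y)|\leq\sum_{\{v,w\}\in g}\theta(\{v,w\})\,|F(v)-F(w)|.
\]
By Cauchy--Schwarz, $R_{xy}$ holds with $K=32C_1^2$.
\end{proof}

\begin{proposition}\label{prop_giant}
If $\beta+2\gamma>1$, then $t_k\leq C(N/k+1/\kappa)$ for every $k\geq1$. Consequently $\sum_{j=0}^Jt_{2^j}=O(N+\kappa^{-1}\log N)$.
\end{proposition}

\begin{proof}
Let $f$ vanish on $D_k$. Fix a hunter $i$ and the positions of all walkers, and write $R=R_{x_ix_0}$. Integrating $\bar f^2\leq2f^2+2(f-\bar f)^2$ over $R$ gives
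\[
\cL(R)\,\bar f^2\leq2\E_\cL(f^2\one_R)+2\Var_\cL f.
\]
By Lemma \ref{lem_resistance}, therefore,
\[
\E_\cL(f^2)\leq C\,\E_\cL(f^2\one_R)+C\Var_\cL f.
\]
As a function of $x_i$, the function $f$ vanishes at $x_0$. So on $R$ we have $f^2\leq K\sum_{e\in g}(\nabla_{i,e}f)^2$. Averaging over the positions and using \eqref{eq_graph_gap},
\[
\|f\|^2\leq CN\cE_i(f)+\frac C\kappa\,\cE_G(f).
\]
Averaging over $i=1,\dots,k$ proves the bound on $t_k$. Summing it over $k=2^j$ for $0\leq j\leq J$ gives the last claim.
\end{proof}

\end{document}
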